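\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\logit}{\operatorname{logit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf An elementary convergence proof for data augmentation algorithms in Bayesian lasso models with log-concave likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cui and Qin bounded the convergence rate of data augmentation algorithms for Bayesian lasso models with log-concave likelihoods.
Their argument rests on the isoperimetric inequality of Bobkov and Houdr\'e for product measures and on E.~Milman's perturbation theorem for log-concave measures.
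We give a short, self-contained proof that uses no isoperimetric inequality.
The conductance of the chain is bounded directly, by following line segments between two random vectors built from conditional quantiles.
Both properties required of these segments come from the arithmetic--geometric mean inequality.
The proof yields the full theorem, with the universal constant equal to $1/11$ and with one hypothesis removed.
\end{abstract}

\section{Introduction}

The Bayesian version of the lasso \cite{tibshirani,park} gives the regression coefficients independent Laplace priors, which leads to a posterior density
\[
\pi(\beta) \propto \exp\left[ -\ell(\beta) - \lambda \|\beta\|_1 \right],
\]
with $\ell$ the negative log-likelihood and $\lambda$ the penalty parameter.
Such a posterior is commonly explored by data augmentation \cite{tanner}, a Markov chain method that alternates between drawing latent variables and drawing coefficients.
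This article concerns the rate at which that chain converges when $\ell$ is convex.

For the Gaussian linear lasso, geometric ergodicity was proved in \cite{khare}, and a polynomial mixing time bound in \cite{lee}.
Building on \cite{lee}, Cui and Qin \cite{cui} treated general log-concave likelihoods.
Their main result, Theorem~3.1 of \cite{cui}, bounds the convergence rate in terms of the overlap between nearby transition laws and the largest ratio of posterior to prior density.
From it they deduce mixing times for probit, logistic, and heteroskedastic Gaussian models.

The proof in \cite{cui} follows the conductance method \cite{lawler,lovasz} in the form given in \cite{andrieu}, which takes an isoperimetric inequality for the posterior as input.
This input is the hard part.
It is obtained by applying the tensorization theorem of \cite{bobkov} to the prior, and then passing to the posterior by a smoothing argument and a theorem of Milman \cite{milman2012}.
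That theorem depends in turn on the equivalence of concentration and isoperimetry for log-concave measures, first proved with tools from Riemannian geometry and geometric measure theory \cite{milman2009,milman2010}.
The equivalence has also been derived from diffusion semigroup estimates \cite{ledoux,cattiaux} and from needle decompositions \cite{klartag,klartaglehec}.
Alternatively, the recent solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{bizeul} would reduce the input to a covariance estimate.
Each of these routes calls on a substantial theory.

Our proof uses none of them.
Given a set $S$ of posterior mass $m \leq 1/2$, we draw one point from the posterior restricted to $S$ and another from the whole posterior, using the same uniform random numbers, and we travel along the segment between them.
Half of the segments have left $S$ by the time a fraction $\log 2/\log(1/m)$ of the trip is complete, and this initial portion is short, uniformly in $m$ and in the dimension.
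Walking along it in small steps, we must meet two nearby points on opposite sides of $S$.
From one of these the chain is likely to switch sides, and a conductance bound follows.

Several ingredients are classical.
The coupling is due to Rosenblatt \cite{rosenblatt} and Knothe \cite{knothe}.
The density bound along the segments is the pointwise form of displacement convexity \cite{mccann,cms}, proved as in Knothe's treatment of the Brunn--Minkowski inequality.
The bound on their length is a variant of the inequalities of Maurey \cite{maurey} and Talagrand \cite{talagrand} for products of exponential laws; Talagrand's proof also couples one coordinate at a time.
Counting crossings along paths is the idea behind canonical paths \cite{jerrum}.
In related work, Knothe maps have been used to prove weighted Poincar\'e inequalities \cite{cordero} and entropy contraction for Gibbs samplers \cite{ascolani}, and mass transport has been applied to $\ell_0$-isoperimetry \cite{fernandez}.
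What we contribute is the crossing argument with an early stop in Section~\ref{ssec:conductance}, together with the short derivations of the overlap and length bounds in Sections~\ref{ssec:close} and~\ref{ssec:transport}.

Section~\ref{sec:da} describes the model and the sampler, Section~\ref{sec:convergence} states the theorem, and Section~\ref{sec:proof} proves it.
Two textbook facts, Cheeger's inequality for Markov chains and the change of variables for triangular maps, are proved in Appendix~\ref{app:technical}, so that no step depends on a citation.

\section{The Bayesian Lasso and Its Data Augmentation Algorithm} \label{sec:da}

\subsection{The regression model}

The setting is that of \cite{cui}.
Fix positive integers $d$ and $p$, positive hyperparameters $\theta$ and $\lambda$, and data $y$ with likelihood $f(y \mid \alpha, \beta) = e^{-\ell(\alpha,\beta)}$, where $\alpha \in \R^d$ and $\beta \in \R^p$.
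Under the prior all coefficients are independent, each $\alpha_j$ being $\mathrm{N}(0,\theta^{-2})$ and each $\beta_j$ being Laplace with rate $\lambda$.
The prior and posterior probability densities are thus
\[
\mu(\alpha,\beta) \propto \exp\left( -\frac{\theta^2 \|\alpha\|_2^2}{2} - \lambda \|\beta\|_1 \right),
\qquad
\pi(\alpha,\beta) \propto e^{-\ell(\alpha,\beta)} \, \mu(\alpha,\beta).
\]
A density and its distribution share the same symbol, and all sets and functions are measurable.

\subsection{The sampler}

There are two latent variables, which are independent given $(\alpha,\beta)$ and $y$.
The first, $z$, has a model-specific probability density $g(\cdot \mid \alpha,\beta,y)$ on a $\sigma$-finite measure space.
The second, $\tau \in (0,\infty)^p$, lists the variances that arise when each Laplace law is written as a scale mixture of normals \cite{andrews}.
The reciprocals $1/\tau_j$ are conditionally independent with inverse Gaussian densities $h(\cdot\,; \beta_j)$, where
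\begin{equation} \label{eq:h}
h(u; b) = \frac{\lambda}{\sqrt{2\pi}} \, e^{\lambda |b|} \, u^{-3/2} \exp\left( -\frac{b^2 u}{2} - \frac{\lambda^2}{2u} \right), \qquad u > 0, \quad b \in \R.
\end{equation}
From the state $(\alpha,\beta)$, one iteration proceeds as follows.
\begin{enumerate}
\item Independently draw $z \sim g(\cdot \mid \alpha,\beta,y)$ and $1/\tau_j \sim h(\cdot\,; \beta_j)$ for $j = 1,\dots,p$.
\item Draw the next state from the conditional law of the coefficients given $(z,\tau,y)$, whose density at $(\alpha',\beta')$ is proportional to
\[
g(z \mid \alpha',\beta',y) \, f(y \mid \alpha',\beta') \exp\Bigg( -\frac{\theta^2 \|\alpha'\|_2^2}{2} - \sum_{j=1}^p \frac{(\beta_j')^2}{2\tau_j} \Bigg).
\]
\end{enumerate}
We write $K$ for the resulting Markov kernel, which is reversible with respect to $\pi$.

\section{The Convergence Bound} \label{sec:convergence}

\subsection{Preliminaries}

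For probability densities $\nu$ and $\nu'$, let $\|\nu - \nu'\|_{\TV} = \frac12 \int |\nu - \nu'| = 1 - \int \min\{\nu,\nu'\}$.
If the chain starts from a density $\omega$, its law after $t$ iterations is denoted by $\omega K^t$.
The goal is an inequality
\begin{equation} \label{ine:geo}
\|\omega K^t - \pi\|_{\TV} \leq \tilde{C}(\omega) \, \rho^t \quad \text{for all } t \geq 1,
\qquad
\tilde{C}(\omega) = \frac12 \left[ \int \left( \frac{\omega}{\pi} - 1 \right)^2 \df\pi \right]^{1/2},
\end{equation}
in which $\rho < 1$ does not depend on $\omega$.

\subsection{Generic bound}

We work under two conditions from \cite{cui}.

\begin{itemize}
\item[(A1)] There are $\delta > 0$ and $\epsilon > 0$ such that $\|\alpha - \alpha'\|_2^2 + \lambda^2 \|\beta - \beta'\|_2^2 < \delta^2$ implies
\[
\left\| g(\cdot \mid \alpha,\beta,y) - g(\cdot \mid \alpha',\beta',y) \right\|_{\TV} + \sqrt{2} \, p^{1/4} \delta^{1/2} \leq 1 - \epsilon.
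\]
\item[(A2)] The function $\ell: \R^{d+p} \to \R$ is convex, and $\pi \leq e^D \mu$ for some $D > 0$.
\end{itemize}

In \cite{cui}, (A2) further asks that $\ell$ be a pointwise limit from above of twice differentiable convex functions.
We do not need that clause.

\begin{theorem} \label{thm:main}
Under (A1) and (A2), the bound \eqref{ine:geo} holds with
\[
\rho = 1 - \frac{\epsilon^2}{32} \min\left\{ 1, \; \frac{\delta^2}{4} \, \frac{C_1^2 \min\{1,\theta^2\}}{(D+1)^2} \right\},
\qquad C_1 = \frac{1}{11}.
\]
\end{theorem}

This is Theorem~3.1 of \cite{cui}, where the universal constant $C_1$ is left unspecified.
The applications in that paper use only the statement of the theorem, so we do not repeat them.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

\subsection{Close coupling, transport, and conductance} \label{ssec:conductance}

Put $q = d+p$ and $\kappa = \min\{1,\theta\}$.
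From now on the state is written as $x = (\alpha, \lambda\beta) \in \R^q$, and $\mu$, $\pi$, and $K$ are expressed in these coordinates.
The rescaling affects neither \eqref{ine:geo} nor (A2).
It turns the distance in (A1) into $\|x - x'\|_2$, and the prior into a product $\mu(x) = \prod_j \mu_j(x_j)$ of $\mathrm{N}(0,\theta^{-2})$ and standard Laplace densities.
Taking $x = x'$ in (A1) shows that
\begin{equation} \label{ine:delta}
\delta \leq \sqrt{p} \, \delta \leq 1/2.
\end{equation}

The conductance of $K$ is
\[
\Phi = \inf_{S: \, 0 < \pi(S) \leq 1/2} \frac{Q(S)}{\pi(S)},
\qquad \text{where } Q(S) = \int_S K(x, S^c) \, \pi(\df x).
\]
We use three lemmas.
The first is standard \cite{lawler,roberts}, and its proof is recalled in Appendix~\ref{app:technical}.
The other two are proved in Sections~\ref{ssec:close} and~\ref{ssec:transport}.

\begin{lemma}[Cheeger's inequality] \label{lem:cheeger}
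The bound \eqref{ine:geo} holds with $\rho = 1 - \Phi^2/2$.
\end{lemma}

\begin{lemma}[Close coupling] \label{lem:close}
Under (A1), $\|K(x,\cdot) - K(x',\cdot)\|_{\TV} \leq 1 - \epsilon$ whenever $\|x - x'\|_2 < \delta$.
\end{lemma}

\begin{lemma}[Transport] \label{lem:transport}
Assume (A2), and let $S \subset \R^q$ have mass $m = \pi(S) > 0$.
There are random vectors $V$ and $W$, with $V \in S$ almost surely, that have the following properties.
\begin{enumerate}
\item[(a)] For $s \in [0,1]$, the point $X_s = (1-s)V + sW$ satisfies $\E \, \varphi(X_s) \leq m^{s-1} \int \varphi \, \df\pi$ for every function $\varphi \geq 0$.
\item[(b)] $\E \exp\left( \kappa \|V - W\|_2 / 4 \right) \leq 2 e^D m^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $S$ with $m = \pi(S) \in (0,1/2]$.
Let $\psi(x)$ be the probability of switching sides from $x$; that is, $\psi(x) = K(x,S^c)$ on $S$ and $\psi(x) = K(x,S)$ on $S^c$.
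Reversibility gives $\int \psi \, \df\pi = 2Q(S)$.
If $x \in S$, $x' \notin S$, and $\|x - x'\|_2 < \delta$, then by Lemma~\ref{lem:close},
\begin{equation} \label{ine:cross}
\psi(x) + \psi(x') = 1 - [K(x,S) - K(x',S)] \geq \epsilon.
\end{equation}

Take $V$, $W$, and $X_s$ from Lemma~\ref{lem:transport}.
Choose $\sigma \in (0,1]$ with $m^\sigma = 1/2$, and set $L = 10(D+1)/\kappa$.
Part (a) with $\varphi = \ind_S$ gives $\Prob(X_\sigma \in S) \leq m^\sigma = 1/2$.
By Jensen's inequality and part (b),
\[
\E \exp\left( \kappa \sigma \|V - W\|_2/4 \right) \leq \left( 2 e^D m^{-1/2} \right)^\sigma \leq 2\sqrt{2} \, e^D,
\]
so Markov's inequality gives $\Prob(\sigma \|V - W\|_2 \geq L) \leq 2\sqrt{2} \, e^{-5/2} < 1/4$.
Hence, with probability at least $1/4$,
\[
X_0 \in S, \qquad X_\sigma \notin S, \qquad \|X_\sigma - X_0\|_2 = \sigma \|V - W\|_2 < L.
\]

Let $N = \lceil L/\delta \rceil$, and consider the points $X_{k\sigma/N}$ for $k = 0,\dots,N$.
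On the event just described, consecutive points are less than $\delta$ apart, and some consecutive pair crosses from $S$ to $S^c$.
By \eqref{ine:cross} and part (a),
\[
\frac{\epsilon}{4} \leq \sum_{k=0}^N \E \, \psi(X_{k\sigma/N}) \leq \frac{N+1}{m} \int \psi \, \df\pi = 2(N+1) \, \frac{Q(S)}{\pi(S)}.
\]
Since $\kappa\delta \leq 1/2$ by \eqref{ine:delta}, we have $N + 1 \leq L/\delta + 2 \leq 11(D+1)/(\kappa\delta)$.
Therefore
\[
\Phi \geq \frac{\epsilon \kappa \delta}{88 (D+1)},
\qquad \text{and so} \qquad
\frac{\Phi^2}{2} \geq \frac{\epsilon^2}{32} \cdot \frac{\delta^2}{4} \cdot \frac{\kappa^2}{11^2 (D+1)^2}.
\]
Lemma~\ref{lem:cheeger} completes the proof.
\end{proof}

\subsection{Close coupling} \label{ssec:close}

As in \cite{lee,cui}, we compare the two latent draws.
A pointwise inequality takes the place of the Kullback--Leibler computation in \cite{cui}.

\begin{proof}[Proof of Lemma \ref{lem:close}]
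Write $x = (\alpha,\lambda\beta)$ and $x' = (\alpha',\lambda\beta')$, and let $\eta$ be the total variation distance appearing in (A1).
Put $c_j = \max\{|\beta_j|, |\beta_j'|\}$.
It is immediate from \eqref{eq:h} that
\[
\min\{ h(u;\beta_j), \, h(u;\beta_j') \} \geq e^{-\lambda |\beta_j - \beta_j'|} \, h(u; c_j), \qquad u > 0.
\]
The laws of $(z,\tau)$ drawn from $x$ and from $x'$ therefore have a common component of mass
\[
(1-\eta) \, e^{-\lambda \|\beta - \beta'\|_1} \geq (1-\eta) \, e^{-\sqrt{p} \, \delta} \geq 1 - \eta - \sqrt{p} \, \delta.
\]
This is at least $\epsilon$ by (A1), because \eqref{ine:delta} implies $\sqrt{p} \, \delta \leq \sqrt{2} \, p^{1/4} \delta^{1/2}$.
The second step of the sampler depends only on $(z,\tau)$, so $K(x,\cdot)$ and $K(x',\cdot)$ also have a common component of mass $\epsilon$.
\end{proof}

\subsection{Transport} \label{ssec:transport}

Our probability space is the cube $(0,1)^q$ with the uniform distribution.
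Call a map $R: (0,1)^q \to \R^q$ \emph{triangular} if each $R_j(u)$ depends only on $u_1,\dots,u_j$ and is nondecreasing in $u_j$.
The derivatives $\partial_j R_j$ then exist almost everywhere, and we put $J_R = \prod_j \partial_j R_j$.
The following change of variables is classical \cite{rosenblatt,knothe}; a proof is in Appendix~\ref{app:technical}.

\begin{lemma} \label{lem:knothe}
(i) If $R$ is triangular and $\varphi \geq 0$, then $\E[\varphi(R) J_R] \leq \int_{\R^q} \varphi(x) \, \df x$.

(ii) Every probability density $\nu$ on $\R^q$ is the density of a triangular map $R$ that satisfies $\nu(R) J_R = 1$ almost surely.
\end{lemma}

Let $V$ and $W$ be the maps given by (ii) for the densities $\pi \ind_S/m$ and $\pi$.
Almost surely,
\begin{equation} \label{eq:jacobian}
V \in S, \qquad \pi(V) J_V = m, \qquad \pi(W) J_W = 1.
\end{equation}
Each part of Lemma~\ref{lem:transport} comes from applying (i) to a suitable combination of $V$ and $W$.

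\begin{proof}[Proof of Lemma \ref{lem:transport}(a)]
The map $X_s$ is triangular.
The arithmetic--geometric mean inequality, applied in each coordinate, gives $J_{X_s} \geq J_V^{1-s} J_W^s$.
Since $\pi$ is log-concave, $\pi(X_s) \geq \pi(V)^{1-s} \pi(W)^s$.
Multiplying and using \eqref{eq:jacobian}, we get $\pi(X_s) J_{X_s} \geq m^{1-s}$.
By Lemma~\ref{lem:knothe}(i),
\[
m^{1-s} \, \E \, \varphi(X_s) \leq \E\left[ \varphi(X_s) \, \pi(X_s) J_{X_s} \right] \leq \int \varphi \, \df\pi. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}(b)]
Let $G_j$ be the distribution function of $\mu_j$.
We first note that
\begin{equation} \label{ine:logit}
\mu_j \geq \kappa \, G_j (1 - G_j), \qquad \text{that is,} \qquad (\logit G_j)' \geq \kappa,
\end{equation}
where $\logit a = \log[a/(1-a)]$.
For a Laplace factor this holds because $\mu_j = \min\{G_j, 1 - G_j\}$.
For a normal factor, $4G_j(r)[1 - G_j(r)]$ is the probability that a standard bivariate normal vector falls outside the square $[-\theta|r|, \theta|r|]^2$.
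This is at most the probability of falling outside the inscribed disc, which is $e^{-\theta^2 r^2/2} \leq 4\mu_j(r)/\theta$.

Next, define $\Psi: (0,1)^2 \to (-1,1)$ by
\[
\Psi(a,b) = \sqrt{ab} - \sqrt{(1-a)(1-b)}.
\]
Its partial derivatives
\[
\Psi_a = \frac12 \left( \sqrt{\frac{b}{a}} + \sqrt{\frac{1-b}{1-a}} \right),
\qquad
\Psi_b = \frac12 \left( \sqrt{\frac{a}{b}} + \sqrt{\frac{1-a}{1-b}} \right)
\]
are positive, and multiplying them out gives
\begin{equation} \label{eq:Psi}
\Psi_a \Psi_b = \cosh^2\left( \frac{\logit a - \logit b}{4} \right).
\end{equation}
Thus $H_j = \Psi(G_j(V_j), G_j(W_j))$ defines a triangular map $H$ with values in $(-1,1)^q$.
By the chain rule, the arithmetic--geometric mean inequality, \eqref{eq:Psi}, and \eqref{ine:logit},
\[
\begin{aligned}
\partial_j H_j &= \Psi_a \, \mu_j(V_j) \, \partial_j V_j + \Psi_b \, \mu_j(W_j) \, \partial_j W_j \\
&\geq 2 \cosh\left( \frac{\kappa (V_j - W_j)}{4} \right) \sqrt{ \mu_j(V_j) \, \partial_j V_j \cdot \mu_j(W_j) \, \partial_j W_j }.
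\end{aligned}
\]
Take the product over $j$.
By (A2) and \eqref{eq:jacobian}, $\mu(V) J_V \geq m e^{-D}$ and $\mu(W) J_W \geq e^{-D}$, so
\[
J_H \geq 2^q e^{-D} m^{1/2} \prod_{j=1}^q \cosh\left( \frac{\kappa (V_j - W_j)}{4} \right).
\]
On the other hand, Lemma~\ref{lem:knothe}(i), applied to the indicator of $(-1,1)^q$, gives $\E J_H \leq 2^q$.
The product of hyperbolic cosines therefore has expectation at most $e^D m^{-1/2}$.

It remains to observe that $\prod_j \cosh v_j \geq \cosh \|v\|_2 \geq \frac12 e^{\|v\|_2}$ for $v \in \R^q$.
The function $r \mapsto \cosh\sqrt{r}$ is convex on $[0,\infty)$, as its power series shows, so
\[
\cosh v_1 \cosh v_2 = \tfrac12 \left[ \cosh(v_1 + v_2) + \cosh(v_1 - v_2) \right] \geq \cosh\sqrt{v_1^2 + v_2^2},
\]
and the general case follows by induction.
\end{proof}

\appendix

\section{Technical Lemmas} \label{app:technical}

The two arguments below are standard and are included for completeness.

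\begin{proof}[Proof of Lemma \ref{lem:cheeger}]
Norms and inner products are those of $L^2(\pi)$.
Let $X \sim \pi$, let one iteration from $X$ produce $(z,\tau)$ and then $X'$, and put
\[
\mathcal{E}(\varphi) = \E\left[ (\varphi(X) - \varphi(X'))^2 \right] = 2\|\varphi\|^2 - 2\langle \varphi, K\varphi \rangle.
\]
If $\varphi \geq 0$ and $\pi(\varphi > 0) \leq 1/2$, then
\[
2\Phi \|\varphi\|^2 \leq 2\int_0^\infty Q(\{\varphi^2 > r\}) \, \df r = \E\left| \varphi(X)^2 - \varphi(X')^2 \right| \leq 2 \|\varphi\| \sqrt{\mathcal{E}(\varphi)}
\]
by the Cauchy--Schwarz inequality, so $\mathcal{E}(\varphi) \geq \Phi^2 \|\varphi\|^2$.
For any $\varphi$ with mean zero and median~$c$, it follows that
\[
\mathcal{E}(\varphi) \geq \mathcal{E}((\varphi - c)_+) + \mathcal{E}((\varphi - c)_-) \geq \Phi^2 \|\varphi - c\|^2 \geq \Phi^2 \|\varphi\|^2.
\]
Given $(z,\tau)$, the states $X$ and $X'$ are independent and identically distributed.
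Hence $K$ is self-adjoint and $\langle \varphi, K\varphi \rangle = \E\{ \E[\varphi(X) \mid z,\tau]^2 \} \geq 0$.
The norm of $K$ on functions of mean zero is thus at most $\rho = 1 - \Phi^2/2$.
If $\tilde{C}(\omega) < \infty$, then
\[
\|\omega K^t - \pi\|_{\TV} = \frac12 \int \left| K^t (\omega/\pi - 1) \right| \df\pi \leq \frac12 \left\| K^t (\omega/\pi - 1) \right\| \leq \tilde{C}(\omega) \, \rho^t. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:knothe}]
(i) Suppose first that $q = 1$.
Since $R$ is nondecreasing, the integral of $R'$ over the preimage of an interval is at most the length of that interval.
The image of the measure $R'(u) \, \df u$ under $R$ is therefore dominated by Lebesgue measure, which is the claim.
For $q > 1$, only $R_q$ depends on $u_q$, so the one-dimensional case gives
\[
\int_0^1 \varphi(R) J_R \, \df u_q \leq \Bigg( \prod_{j<q} \partial_j R_j \Bigg) \int_{\R} \varphi(R_1,\dots,R_{q-1}, r) \, \df r.
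\]
Induction on $q$ finishes the argument.

(ii) Factor $\nu$ into conditional densities $\nu_j(x_j \mid x_1,\dots,x_{j-1})$.
Recursively, let $R_j(u)$ be the $u_j$-quantile of $\nu_j(\cdot \mid R_1,\dots,R_{j-1})$.
Then $R$ is triangular and has density $\nu$.
Fix $u_1,\dots,u_{j-1}$, and let $F$ be the distribution function of $\nu_j(\cdot \mid R_1,\dots,R_{j-1})$.
Because $F$ is continuous, $F(R_j) = u_j$ for all $u_j$.
Off a Lebesgue null set, $F$ is differentiable with derivative $\nu_j(\cdot \mid R_1,\dots,R_{j-1})$, and $R_j$ avoids this null set for almost every $u_j$, since its conditional law has a density.
Differentiating $F(R_j) = u_j$ gives $\nu_j(R_j \mid R_1,\dots,R_{j-1}) \, \partial_j R_j = 1$ almost surely.
The product of these identities over $j$ is $\nu(R) J_R = 1$.
\end{proof}

\end{document}
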